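# Optimal detection of a time machine in interacting quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a localized detector can recognize a time machine whose closed timelike curves (CTCs) lie behind a horizon. The spacetime is the quotient of anti-de Sitter (AdS) space by a dilation with warp parameter $A$, in any dimension. The field may be free or interacting. Assuming standard properties of the AdS vacuum, we construct the time-machine vacuum and show that an arbitrarily small region determines $A$. For large $A$, the largest signal available to any detector, at any coupling, is asymptotic to $\kappa A^{-h}$, where $\kappa>0$ and $h$ is the lowest scaling dimension. Of order $A^{2h}$ runs are necessary and sufficient for detection. For sparse two-dimensional conformal theories with large central charge, a sharp transition separates slow from fast time machines.

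## 1 Motivation

A spacetime can develop CTCs beyond a Cauchy horizon while its local geometry gives no warning of them. The state of a quantum field does carry global information, and particle detectors can use it to probe topology [1–3]. For time machines, the state is usually obtained by summing over images in the universal cover [4–6], a method restricted to free fields.

Alonso-Serrano, Tjoa, Garay and Martín-Martínez [7] applied this method to a quotient of the Poincaré patch of AdS$_2$. They computed numerically the leading-order response of a static Unruh-DeWitt (UDW) detector coupled to a free massless field. The response depends on the warp parameter at fixed curvature. It approaches the Einstein-cylinder value for slow time machines and the AdS value for fast ones. They asked whether these regimes survive strong interactions, and what they would mean in a holographic dual.

Emparan and Tomašević [8] constructed holographic stress tensors on the same geometry and studied its higher-dimensional versions, without considering detectors. Separately, replica methods show that the distance between states of a short interval in a conformal field theory (CFT) is governed by light operators [9]. To our knowledge, no bound on the best possible detection of a time machine has been obtained, even for free fields.

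In this work we solve the detection problem in every dimension, for every theory satisfying the assumptions of Section 2.1, and without perturbation theory. We construct the vacuum (Theorem 1) and prove that local measurements determine $A$ (Theorem 2). We then find the optimal signal and number of runs (Theorems 3 and 4). The detector of [7] turns out to miss the leading signal, which a freely falling detector captures. With the usual rules of boundary CFT as further input, we also answer the question about strong interactions (Theorem 5).

Our construction combines an operator identity of Buchholz, D'Antoni and Longo [10] with a continuum version of the transfer operators used for finitely correlated spin chains [11].

Section 2 constructs the vacuum. Section 3 introduces the detectors and the two-point function that reveals $A$, and Section 4 analyzes their response. We set $\hbar$ and the speed of light to one.

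## 2 Interacting QFT in multiply connected spacetimes

### 2.1 The time machine geometry and its universal cover

The Poincaré patch of AdS$_{d+1}$, $d\ge1$, has the metric

$$ds^2=\frac{-d\eta^2+d\xi^2+d\mathbf y^2}{W^2\xi^2},\qquad \xi>0,\quad \mathbf y\in\mathbb R^{d-1}.$$

Put $r=(\xi^2+\mathbf y^2)^{1/2}$ and $\zeta_\pm=r\pm\eta$. The time machine is the quotient by

$$(\eta,\xi,\mathbf y)\sim A(\eta,\xi,\mathbf y),\qquad A=e^a>1 .$$

The dilation generator has squared norm $\zeta_+\zeta_-/(W\xi)^2$, so its orbits are CTCs where $\zeta_+\zeta_-<0$. We work in the chronal region $\zeta_\pm>0$. For $d=1$ this is the spacetime of [7], with spatial period $L=a/W$.

We will use the wedge $\mathcal W=\{\zeta_\pm<1\}$, the reflection $\iota:\zeta_\pm\mapsto1/\zeta_\pm$ about its edge (at fixed angles), and the *shells*

$$S(s,s+l)=\{e^s<\zeta_\pm<e^{s+l}\}.$$

A shell of width $l<a$ is spacelike separated from all its images. It therefore embeds isometrically in the time machine, and an experiment inside it ends before any signal can go around.

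The theory on the universal cover of AdS is described by von Neumann algebras $\mathfrak A(O)$ of observables, increasing with the open region $O$. They act on a Hilbert space of dimension greater than one. We assume the following.

1. **Vacuum.** The connected isometry group acts unitarily, continuously and covariantly. The global energy $H$, in units of $W$, is nonnegative. Its unique zero-energy vector $|0\rangle$ is invariant.
2. **Reeh–Schlieder property.** $\mathfrak A(O)|0\rangle$ is dense for every nonempty open $O$.
3. **Bisognano–Wichmann property.** The vacuum is separating for $\mathcal M=\mathfrak A(\mathcal W)$. The modular group $\Delta^{it}$ consists of the boosts preserving $\mathcal W$, and the modular conjugation $J$ implements $\iota$ on the algebras and on the isometry group.
4. **Phase space.** $z(s)=\operatorname{Tr}e^{-sH}$ is finite for all $s>0$. There is a type I factor between $\mathcal M$ and the algebra of any smaller concentric wedge (the split property).

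These are standard properties of QFT in AdS and hold for free fields. See [12] for their origin, and [10] for the relation between the two parts of assumption 4.

Write $\omega(X)=\langle0|X|0\rangle$ and $H|k\rangle=h_k|k\rangle$, with $0=h_0<h_1\le h_2\le\dots$. The gap $h=h_1$ is the lowest scaling dimension of a nontrivial boundary operator. For a free scalar of mass $m$ with the standard boundary condition, $h=d/2+(d^2/4+m^2/W^2)^{1/2}$.

Let $U(s)$ implement dilation by $e^s$, and let $\alpha_s=\operatorname{Ad}U(s)$. The observables of $S(s,s')$ belong to the shell algebra

$$\mathfrak N(s,s')=\alpha_{s'}(\mathcal M)\cap\alpha_s(\mathcal M)' .$$

The boosts of $\mathcal W$, the dilations and $H$ generate a positive-energy representation of the universal cover of $SL(2,\mathbb R)$. In every such representation, $\Delta^{1/4}U(-s)\Delta^{-1/4}$ agrees with $e^{-sH}$ on its domain for $s\ge0$ [10]. With the notation $[Y]=\Delta^{1/4}Y|0\rangle$, this gives

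$$[\alpha_{-s}Y]=e^{-sH}[Y],\qquad Y\in\mathcal M,\quad s\ge0. \tag{1}$$

### 2.2 Transfer operators

We need two standard facts of modular theory, whose short proofs we include.

**Lemma 1.** *Let $|0\rangle$ be cyclic and separating for $\mathcal M_1$ and $\mathcal M_2$. Suppose that a linear map $\Phi:\mathcal M_1\to\mathcal M_2$ satisfies $\|\Phi(Y)|0\rangle\|\le C\|Y|0\rangle\|$ and $\|\Phi(Y)^*|0\rangle\|\le C\|Y^*|0\rangle\|$. Then $\|\Delta_2^{1/4}\Phi(Y)|0\rangle\|\le C\|\Delta_1^{1/4}Y|0\rangle\|$.*

*Proof.* The operator $B:Y|0\rangle\mapsto\Phi(Y)|0\rangle$ has norm at most $C$. The second hypothesis says that $\|\Delta_2^{1/2}B\psi\|\le C\|\Delta_1^{1/2}\psi\|$ on a core of $\Delta_1^{1/2}$, hence on its whole domain.

Take unit vectors $\varphi,\psi$ of bounded spectral support for $\log\Delta_2$ and $\log\Delta_1$. The entire function $w\mapsto\langle\Delta_2^{\bar w}\varphi,B\Delta_1^{-w}\psi\rangle$ is bounded on the strip $0\le\operatorname{Re}w\le\frac12$, and is bounded by $C$ on both edges. The three-lines theorem gives the same bound at $w=\frac14$. The claim follows because $\Delta_2^{1/4}$ is closed. ∎

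**Lemma 2.** *For every nonempty open $O\subset\mathcal W$, the vectors $[Y]$ with $Y\in\mathfrak A(O)$ are dense.*

*Proof.* Let $v$ be orthogonal to them, and choose an open $O_1\neq\emptyset$ whose small boosts stay in $O$. For $Y\in\mathfrak A(O_1)$, the function $\langle v|\Delta^wY|0\rangle$ is continuous on the same strip and analytic inside it. It vanishes at $w=\frac14+it$ for small real $t$, so it vanishes at $w=0$. Assumption 2 gives $v=0$. ∎

For $X\in\mathfrak N(0,l)$ we define the *transfer operator* by

$$E_l(X)[Y]=[\alpha_{-l}(XY)],\qquad Y\in\mathcal M .$$

Since $X$ commutes with $Y$, the map $Y\mapsto\alpha_{-l}(XY)$ satisfies Lemma 1 with $C=\|X\|$. Thus $E_l(X)$ extends to a bounded operator. Together with (1), we obtain

$$\|E_l(X)\|\le\|X\|,\qquad E_l(1)=e^{-lH},\qquad\langle0|E_l(X)|0\rangle=\omega(X). \tag{2}$$

The relation $\Delta^{1/2}Y'|0\rangle=(JY'J)^*|0\rangle$ gives the matrix elements

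$$\langle[Y'],E_l(X)[Y]\rangle=\omega\big(\alpha_l(JY'J)\,X\,Y\big), \tag{3}$$

in which the three factors commute. Finally, for $X'\in\mathfrak N(0,l')$,

$$E_{l+l'}\big(\alpha_l(X')X\big)=E_{l'}(X')E_l(X),\qquad E_l(X)^*=E_l\big(\alpha_l(JXJ)\big). \tag{4}$$

The first identity follows from the definition. The second follows by conjugating (3), using $\overline{\omega(Z)}=\omega(JZJ)$ and $JU(s)J=U(-s)$.

### 2.3 The time-machine vacuum

For $X\in\mathfrak N(s,s+l)$ with $l<a$, we define

$$\omega_A(X)=\frac{1}{z(a)}\operatorname{Tr}\Big[e^{-(a-l)H}E_l(\alpha_{-s}X)\Big]. \tag{5}$$

We also put $\omega_\infty=\omega$. Formally, (5) is the Euclidean path integral on the quotient, sliced transversally to the dilation orbits. It is not evident that it gives nonnegative probabilities, because $E_l$ does not preserve positivity.

**Theorem 1.** *Equation (5) defines a normal state on every shell algebra of width less than $a$. These states are dilation invariant and compatible under inclusion. They are automorphic:*

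$$\omega_A(X_2X_1)=\omega_A\big(\alpha_a(X_1)X_2\big)$$

*for $X_i\in\mathfrak N(s_i,s_i')$ with $s_1<s_1'<s_2<s_2'<s_1+a$. For a free scalar field, $\omega_A$ is the state given by the method of images.*

*Proof.* Normalization and normality follow from (2) and (3), and dilation invariance is built into (5). By (4), enlarging the shell multiplies $E_l$ on either side by exponentials of $H$, which leaves the trace unchanged. Automorphy follows from (4) and cyclicity of the trace.

For positivity, let $X\in\mathfrak N(0,l)$ and $\epsilon=(a-l)/2$. Choose a type I factor $\mathcal F\cong B(\mathcal K)$ with $\alpha_{-\epsilon}(\mathcal M)\subset\mathcal F\subset\mathcal M$. The restriction of $\omega$ to $\mathcal F$ has a faithful density matrix $\rho$, and

$$\|\Delta_{\mathcal F}^{1/4}Y|0\rangle\|=\|\rho^{1/4}Y\rho^{1/4}\|_{\rm HS},\qquad Y\in\mathcal F .$$

Lemma 1 provides two contractions, to and from the Hilbert–Schmidt operators on $\mathcal K$:

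$$V_1:[Y]\mapsto\rho^{1/4}\alpha_{-\epsilon}(Y)\rho^{1/4},\qquad V_2:\rho^{1/4}Y\rho^{1/4}\mapsto[Y].$$

By (1), $V_2V_1=e^{-\epsilon H}$. The operator $T=e^{-\epsilon H}E_l(X^*X)$ is trace class, so

$$z(a)\,\omega_A(X^*X)=\operatorname{Tr}(V_2V_1T)=\operatorname{Tr}(V_1TV_2).$$

Now $V_1TV_2$ sends $\rho^{1/4}Y\rho^{1/4}$ to $\rho^{1/4}\Phi(Y)\rho^{1/4}$, where $\Phi(Y)=\alpha_{-a}(X^*YX)$ is a completely positive map of $\mathcal F$ into itself.

Evaluate the trace in the matrix units $e_{ij}$ of an eigenbasis $(\varphi_i)$ of $\rho$. The eigenvalues of $\rho$ cancel, leaving

$$\operatorname{Tr}(V_1TV_2)=\lim_{n\to\infty}\sum_{i,j\le n}\langle\varphi_i,\Phi(e_{ij})\varphi_j\rangle .$$

Each partial sum is nonnegative, since the operator matrix $(\Phi(e_{ij}))_{i,j\le n}$ is positive.

For a free field, let $\mathsf W$ be the AdS Wightman function and $\mathfrak h$ the one-particle energy. Let $f$ be real and supported in $S(0,l)$, with dilates $f_s$. Put $u=\Delta^{1/4}J\phi(f)|0\rangle$ and $v=\Delta^{1/4}\phi(f_{-l})|0\rangle$. Applying the definition of $E_l$ to the coherent vectors $[e^{i\phi(g)}]$ gives

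$$E_l(e^{i\phi(f)})=e^{-\mathsf W(f,f)/2}\,e^{ib^\dagger(v)}e^{-lH}e^{ib(u)},$$

where $b^\dagger$ and $b$ are creation and annihilation operators. The Gaussian trace in (5) then yields

$$\log\omega_A(e^{i\phi(f)})=-\tfrac12\mathsf W(f,f)-\sum_{n\ge1}\langle u,e^{-(na-l)\mathfrak h}v\rangle=-\tfrac12\sum_{n\in\mathbb Z}\mathsf W(f,f_{na}).$$

The last step uses (1) and (3). This is the Gaussian state defined by the image sum. ∎

## 3 Particle detector model

### 3.1 The setup

From now on, $R$ is an open region that meets the slice $\eta=0$ and lies in a shell of width $l<a$. It may be arbitrarily small. The static detector of [7], active for $|\tau|<T$, fits in such a region when $\log\frac{1+WT}{1-WT}<a$. For weak curvature this means $2T<L$.

A probe that couples to the field in $R$ and is then read out gives a click with probability $\omega_A(X)$, for some $X\in\mathfrak A(R)$ with $0\le X\le1$ [13]. The operator $X$ is the same for all $A$, because the local geometry and dynamics are the same. The largest possible signal is therefore

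$$D_R(A)=\sup_{0\le X\le1}|\omega_A(X)-\omega(X)|=\tfrac12\|\omega_A-\omega\|_{\mathfrak A(R)} .$$

An ideal two-level detector attains it. Indeed, the supremum is reached at a projection $X$, and the coupling $\exp(-\frac{i\pi}{2}\sigma_x\otimes X)$ excites the detector with probability $\omega_A(X)$.

We also allow repetitions. Let $N_R(A)$ be the least number of independent preparations from which some measurement decides between $\omega_A$ and $\omega$ on $R$, with both error probabilities at most $1/3$. Joint quantum measurements on all the preparations are allowed.

### 3.2 Calculation of the two-point function

After a dilation, $R$ contains a point with $\eta=0$ and $r=1$. Choose $\epsilon<l/5$ and a neighbourhood $O=\iota O\subset S(-\epsilon,\epsilon)$ of that point, such that $e^sO\subset R$ for $0\le s\le3\epsilon$.

Take $X\in\mathfrak A(O)$ with $JXJ=X$. By (4), the operator $E=E_{2\epsilon}(\alpha_\epsilon X)$ is self-adjoint. Such elements $X$ span $\mathfrak A(O)$, and $E|0\rangle=[\alpha_{-\epsilon}X]$. By Lemma 2 we can thus choose $X$ so that $E|0\rangle$ has a nonzero component of energy $h$.

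For $2\epsilon<s<3\epsilon$, equations (4) and (5) give

$$\begin{aligned}G_A(s):=\omega_A\big(\alpha_s(X)X\big)&=\frac1{z(a)}\operatorname{Tr}\big[e^{-(a-s-2\epsilon)H}Ee^{-(s-2\epsilon)H}E\big]\\&=\frac1{z(a)}\sum_{j,k}c_{jk}\,A^{-h_j}e^{-s(h_k-h_j)},\end{aligned}\tag{6}$$

where

$$c_{jk}=c_{kj}=|\langle k|E|j\rangle|^2e^{2\epsilon(h_j+h_k)}\ge0,\qquad\sum_{k:\,h_k=h}c_{0k}>0. \tag{7}$$

For $A=\infty$, only the terms with $j=0$ remain.

**Theorem 2.** *The restriction of $\omega_A$ to $\mathfrak A(R)$ determines $A\in(e^l,\infty]$. In particular, $D_R(A)>0$ for every finite $A$.*

*Proof.* Collect the terms of (6) as $G_A(s)=\sum_\nu m_A(\nu)e^{-s\nu}$. An absolutely convergent two-sided Laplace transform on an open interval determines its measure, so measurements in $R$ determine $m_A$. The symmetry of $c_{jk}$ gives the detailed-balance relation

$$m_A(-\nu)=A^{-\nu}m_A(\nu),\qquad\nu>0. \tag{8}$$

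By (7), $m_A(h)>0$. Hence (8) determines $A$. ∎

Any $\nu>0$ with $m_A(\nu)>0$ can be used in (8), so the observer does not need to know the spectrum or the couplings. Since $W$ is fixed throughout, this information is independent of the local curvature.

## 4 Detector response

### 4.1 The optimal signal

**Theorem 3.** *For every $A>e^l$,*

$$D_R(A)\le\frac{z(a-l)+z(a)-2}{2z(a)}. \tag{9}$$

*Moreover, there is a constant $0<\kappa_R<\infty$ such that, as $A\to\infty$,*

$$D_R(A)=\kappa_RA^{-h}+O(A^{-h'}).$$

*Here $h'>h$ is the smaller of $2h$ and the next distinct eigenvalue of $H$.*

*Proof.* Dilate the shell to $S(0,l)$ and put $\delta_k(X)=\langle k|E_l(X)|k\rangle$. By (2), $\|\delta_k\|\le1$ and $\delta_0=\omega$. Therefore

$$\omega_A-\omega=\frac1{z(a)}\sum_{k\ge1}A^{-h_k}\big(e^{lh_k}\delta_k-\omega\big), \tag{10}$$

and the triangle inequality gives (9).

For $a>l+1$, the terms of (10) with $h_k\ge\Lambda$ have total norm at most $2z(1)e^{-\Lambda(a-l-1)}$. Also $z(a)=1+O(A^{-h})$. Hence, in norm,

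$$\omega_A-\omega=A^{-h}\delta+O(A^{-h'}),\qquad\delta=\sum_{k:\,h_k=h}(e^{lh}\delta_k-\omega).$$

It remains to show that $\kappa_R=\frac12\|\delta\|_{\mathfrak A(R)}$ is nonzero. The coefficient of $A^{-h}$ in (6) is

$$\delta\big(\alpha_s(X)X\big)=\sum_{j:\,h_j=h}\sum_k\Big(c_{jk}e^{-s(h_k-h)}-c_{0k}e^{-sh_k}\Big).$$

The exponential $e^{sh}$ occurs here with coefficient $\sum_{h_j=h}c_{j0}$, which is positive by (7). By uniqueness of Laplace transforms, the expression does not vanish for all $s\in(2\epsilon,3\epsilon)$. ∎

Thus the convergence of fast time machines to AdS, found numerically in [7] for one detector, holds uniformly over all detectors in $R$. Its rate is fixed by the gap alone.

### 4.2 The number of runs

A signal of size $D$ can require anywhere between $D^{-1}$ and $D^{-2}$ runs. The smaller number suffices if some event occurs in the time machine but almost never in AdS. We now exclude this possibility.

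**Theorem 4.** *There are positive constants $C_1,C_2$, depending on the theory and on $R$, such that for all large $A$,*

$$C_1A^{2h}\le N_R(A)\le C_2A^{2h}.$$

*Proof.* Repeating the optimal measurement and applying Chebyshev's inequality gives $N_R=O(D_R^{-2})$. The upper bound then follows from Theorem 3.

For the lower bound, we work on $\mathfrak N(0,l)$. For a linear functional $\gamma$, define

$$\|\gamma\|_\chi^2=\sup\sum_i\frac{|\gamma(X_i)|^2}{\omega(X_i)},$$

where the supremum runs over finite families of nonzero $X_i\ge0$ with $\sum_iX_i=1$. The denominators are positive because the vacuum is separating. The quantity $\|\cdot\|_\chi$ obeys the triangle inequality, and $\|\omega\|_\chi=1$. Since $\sum_i|\gamma(X_i)|\le\|\gamma\|$, we also have

$$|\gamma(X)|\le K\omega(X)\ \text{ for all }X\ge0\quad\Longrightarrow\quad\|\gamma\|_\chi^2\le K\|\gamma\|. \tag{11}$$

We first show that $\|\delta_k\|_\chi<\infty$ for each $k\ge1$. To do so we approximate $|k\rangle$ by rescaled local operators, as in the construction of pointlike fields in [14].

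The spectral projection $Q$ onto energies at most $4h_k$ has finite rank. By Lemma 2, there is then $Y\in\mathcal M$ with $Q[Y]=|k\rangle$ exactly. Put $Y_n=e^{nh_k}\alpha_{-n}(Y)$ for $n=0,1,\dots$. Equation (1) gives

$$\|Y_n\|=e^{nh_k}\|Y\|,\qquad\big\|[Y_n]-|k\rangle\big\|=O(e^{-3nh_k}).$$

Let $\gamma_n(X)=\langle[Y_n],E_l(X)[Y_n]\rangle$. By (2), $\|\gamma_n-\delta_k\|=O(e^{-3nh_k})$. For $X\ge0$, the operator $X^{1/2}$ commutes with the other factors in (3), so

$$|\gamma_n(X)|\le\|Y_n\|^2\,\omega(X)=e^{2nh_k}\|Y\|^2\,\omega(X).$$

By (11), $\|\gamma_0\|_\chi$ is finite and $\|\gamma_{n+1}-\gamma_n\|_\chi=O(e^{-nh_k/2})$. Summing over $n$ proves $\|\delta_k\|_\chi<\infty$.

Now split (10) as $\omega_A-\omega=\gamma+\beta$, where $\gamma$ contains the finitely many terms with $h_k<2h$. Then

$$\|\gamma\|_\chi=O(A^{-h}),\qquad\|\beta\|=O(A^{-2h}).$$

For a measurement $(X_i)$, put $p_i=\omega(X_i)$ and $q_i=\omega_A(X_i)$. We have

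$$(\sqrt{q_i}-\sqrt{p_i})^2\le\min\big\{(q_i-p_i)^2/p_i,\ |q_i-p_i|\big\}.$$

Use the first bound when $|\gamma(X_i)|\ge|\beta(X_i)|$, and the second otherwise. This gives

$$2-2\sum_i\sqrt{p_iq_i}\le4\|\gamma\|_\chi^2+2\|\beta\|\le CA^{-2h}, \tag{12}$$

with $C$ independent of the measurement.

The fidelity $F$ of two normal states is the supremum of $|\langle\psi,\psi'\rangle|$ over vectors that represent them. By the theorem of Araki and Raggio [15], it equals the infimum of $\sum_i\sqrt{p_iq_i}$ over projective measurements. Thus (12) gives $F\ge1-\frac C2A^{-2h}$.

Taking tensor powers of the representing vectors, the signal of any joint measurement on $N$ preparations is at most

$$\sqrt{1-F^{2N}}\le\sqrt{NCA^{-2h}} .$$

A successful test has signal at least $1/3$, so $N\ge A^{2h}/(9C)$. ∎

### 4.3 Static and freely falling Unruh-DeWitt detectors

Consider now the massless Dirichlet field of [7], for which $d=1$ and $h=1$. At spacelike separation,

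$$\mathsf W(\mathsf x,\mathsf x')=-\frac1{4\pi}\log\frac{(\zeta_+-\zeta_+')(\zeta_--\zeta_-')}{(\zeta_++\zeta_-')(\zeta_-+\zeta_+')} .$$

Put $f_k=\zeta_+^k-(-\zeta_-)^k$. In a shell of width $l<a$, we can expand the logarithms and sum the resulting geometric series:

$$\sum_{n\ne0}\mathsf W(\mathsf x,A^n\mathsf x')=\frac1{4\pi}\sum_{k\ge1}\frac{f_k(\mathsf x)f_{-k}(\mathsf x')+f_{-k}(\mathsf x)f_k(\mathsf x')}{k(A^k-1)} .$$

Let a detector with gap $\Omega$ couple to $\lambda\chi(\tau)\partial_\tau\phi$, where $\chi$ is smooth, real and compactly supported in the shell. At order $\lambda^2$, on any smooth timelike worldline, the excitation probabilities differ by

$$P_{\rm TM}-P_{\rm AdS}=\frac{\lambda^2}{2\pi}\sum_{k\ge1}\frac{\operatorname{Re}\big(I_k\overline{I_{-k}}\big)}{k(A^k-1)},\qquad I_k=\int d\tau\,\chi(\tau)e^{-i\Omega\tau}\partial_\tau f_k . \tag{13}$$

On the static worldline used in [7], $f_1=2\xi$ is constant. Hence $I_1=0$, and the signal is $O(A^{-2})$ for every gap and switching. At this order in $\lambda$, that detector needs at least of order $A^4$ runs.

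On the geodesic $\zeta_+\zeta_-=1$, with $\tau=0$ at $\eta=0$, we have instead $f_1=f_{-1}=2\sec(W\tau)$. Therefore

$$P_{\rm TM}-P_{\rm AdS}=\frac{\lambda^2|I_1|^2}{2\pi A}+O(A^{-2}).$$

For $\chi\ne0$, the function $I_1(\Omega)$ is entire and not identically zero, so it vanishes only at isolated gaps. A freely falling detector thus attains the optimal scalings $A^{-1}$ and $A^2$ of Theorems 3 and 4.

### 4.4 Slow time machines and strong interactions

We finally take $d=1$ and a unitary CFT of central charge $c$, with a conformal boundary condition at $\xi=0$. This subsection uses the usual rules of boundary CFT as additional input. The earlier results do not depend on it.

Under these rules, $[Y]$ is the state created by $Y$ in radial quantization, $H=L_0$, and (5) is the annulus expectation value. Write $\langle\,\cdot\,\rangle=\operatorname{Tr}(A^{-H}\,\cdot\,)/z(a)$.

The field $\mathcal T(x)=2\pi\zeta_+^2T_{++}$, evaluated at $\zeta_+=e^x$, is represented by $-\sum_nL_ne^{-nx}$. Hence $\omega_A(\mathcal T)=-\langle H\rangle$. Cyclicity and the Virasoro algebra give, for $n\ne0$,

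$$\langle L_nL_{-n}\rangle=\frac{2n\langle H\rangle+c(n^3-n)/12}{1-A^{-n}} .$$

Summing the modes yields the usual Ward identity [16] for the connected correlator at separation $|s|<a$:

$$\frac{c}{32\sinh^4\frac{s-i0}2}+\frac{\langle H\rangle}{2\sinh^2\frac{s-i0}2}+\operatorname{Var}H+\sum_{n\ge1}\frac{4n\langle H\rangle+c(n^3-n)/6}{A^n-1}\cosh ns. \tag{14}$$

If the spectrum on the circle is discrete, Cardy's duality [17] states that

$$Z(a):=e^{ac/24}z(a)=g^2e^{\tilde ac/24}\,\tilde z(\tilde a),\qquad\tilde a=\frac{4\pi^2}a,\qquad\tilde z(\tilde a)=1+\sum_jw_je^{-\tilde a\tilde h_j}. \tag{15}$$

Here $\log g$ is the boundary entropy, $w_j\ge0$, and $2\tilde h_j>0$ are scaling dimensions on the circle. Put $\langle\tilde h\rangle=-\partial_{\tilde a}\log\tilde z$. Adding both chiralities and differentiating (15), the energy density at $\eta=0$ satisfies

$$\varrho_{\rm TM}-\varrho_{\rm AdS}=-\frac{W^2}\pi\langle H\rangle=-\frac{\pi c}{6L^2}-\frac{cW^2}{24\pi}+\frac{4\pi}{L^2}\langle\tilde h\rangle .$$

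This difference is strictly negative. At fixed $W$ it is strictly increasing in $A$, because $\partial_a\langle H\rangle=-\operatorname{Var}H$. As $W\to0$ at fixed $L$, it tends to the Casimir density of the Einstein cylinder, and $\langle\tilde h\rangle$ is exponentially small in $1/a$.

For the noncompact field of [7], the modular transformation of $z=\prod_n(1-A^{-n})^{-1}$ gives instead $\tilde z\propto\tilde a^{-1/2}$, up to exponentially small terms. The last term above then becomes the zero-mode contribution $W/(2\pi L)$. The slow regime therefore exists without a zero mode, which only changes how quickly it is approached.

Consider now a sequence of theories obeying (15), with $c\to\infty$ and $\log g=\sigma c/24$ for fixed $\sigma$. The two vacuum terms in (15) are equal at

$$a_*=\sigma+\sqrt{\sigma^2+4\pi^2},\qquad\text{that is,}\qquad a_*=2\sigma+\tilde a_* .$$

Fix $\epsilon>0$, and call a term of $z$ or $\tilde z$ *light* if its $h_k$ or $\tilde h_j$ is at most $c/24+\epsilon$. Call the sequence *sparse* if the light part of $z(a)$ is bounded in $c$ for each $a>a_*$, and the light part of $\tilde z(\tilde a)$ is bounded in $c$ for each $a<a_*$. This is the annulus version of the condition used for holographic CFTs [18, 19].

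**Theorem 5.** *Consider a sparse sequence and fix $A$.*

*(i) If $\log A<a_*$, then $D_R(A)=1-O(1/c)$ for every fixed $R$.*

*(ii) If $\log A>a_*$, there are $l_0,\theta>0$, independent of $c$, such that $D_R(A)\le1-\theta$ whenever $l\le l_0$.*

*Proof.* We first adapt the argument of Hartman, Keller and Stoica [18]. Let $a_-<a_*<a_+$. Bound the heavy terms of $Z(a_+)$ in the first expansion of (15), and those of $Z(a_-)$ in the second. With $K$ independent of $c$, this gives

$$Z(a_+)\le Ke^{a_+c/24}+e^{-(a_+-a_-)\epsilon}Z(a_-),$$

$$Z(a_-)\le Ke^{(2\sigma+\tilde a_-)c/24}+e^{-(\tilde a_--\tilde a_+)\epsilon}Z(a_+).$$

Both factors multiplying $Z$ on the right are less than one. Adding the inequalities,

$$Z(a_\pm)\le K'\big(e^{a_+c/24}+e^{(2\sigma+\tilde a_-)c/24}\big).$$

For given $a_+$, choose $a_-$ so close to $a_*$ that $2\sigma+\tilde a_-\le a_+$. This shows that $z(a_+)$ is bounded in $c$. For given $a_-$, choose $a_+$ so close to $a_*$ that the reverse inequality holds. This shows that $\tilde z(\tilde a_-)$ is bounded.

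Both $z$ and $\tilde z$ are positive sums of decaying exponentials and are at least one. Their derivatives, and those of their logarithms, are therefore also bounded in $c$, locally uniformly in the respective ranges.

In case (i), equation (15) now gives

$$\langle H\rangle=c\Big(\frac1{24}+\frac{\pi^2}{6a^2}\Big)+O(1),\qquad\operatorname{Var}H=O(c). \tag{16}$$

Smear $\mathcal T$ inside $R$ with a fixed smooth real function of unit integral. Its mean is $0$ in $\omega$ and $-\langle H\rangle$ in $\omega_A$. By (14), its variance is $O(c)$ in both states. Testing whether it lies below $-\langle H\rangle/2$ therefore fails with probability $O(1/c)$, by Chebyshev's inequality.

In case (ii), $z(a)\le K''$ for some constant $K''$, and we can choose $l_0$ so that $z(a-l_0)-z(a)\le1$ for all $c$. Then (9) gives $D_R\le1-1/(2K'')$. ∎

The threshold $a_*$ is the point at which the two bulk saddles of the holographic annulus exchange dominance [20]. Below it, (16) reproduces the stress tensor of the global-AdS$_3$ solution of [8]. Above it, $\langle H\rangle=O(1)$, so the stress tensor agrees with that of AdS$_2$ at order $c$. The boundary between slow and fast time machines is thus identified with a Hawking–Page transition.

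## 5 Conclusion and outlook

We have shown that the effect reported in [7] follows from general properties of the AdS vacuum. It persists in every dimension and in the presence of interactions, and an arbitrarily small region determines the warp parameter. For fast time machines, the optimal signal scales as $A^{-h}$ and the optimal number of runs as $A^{2h}$. For sparse CFTs with large central charge, one measurement in a sufficiently small region detects the time machine almost surely if $\log A<a_*$, and cannot do so if $\log A>a_*$.

As in [7], these statements compare specified vacuum states. Some such restriction is necessary: $\omega_A$ is normal on a shell algebra with a separating vector, so an excited vector state of AdS reproduces it there exactly. No experiment inside a shell can certify CTCs without an assumption about the state.

Our construction covers regions that do not wrap around the time machine. It does not reach the chronology horizon, near which every region lies outside all shells of width less than $\log A$. Extending (5) to those regions, and computing $\kappa_R$ in an interacting model, remain open.
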